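\documentclass[12pt,oneside]{amsart}
\usepackage{amssymb}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\def\R{\mathbb R}
\def\Z{\mathbb Z}
\def\cD{\mathcal D}
\def\cH{\mathcal H}
\def\Id{\mathrm{Id}}
\def\e{\varepsilon}
\def\od{\overline{\dim}}
\def\ud{\underline{\dim}}

\begin{document}


\title[Dimensions of invariant measures for circle diffeomorphisms]
{Dimensions of invariant measures for circle diffeomorphisms:
a short proof of Sadovskaya's theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Sadovskaya proved that every Liouville number is the rotation number of a
$C^\infty$ circle diffeomorphism whose invariant measure has lower pointwise,
lower box, and Hausdorff dimensions equal to a prescribed $\beta\in[0,1]$,
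and upper pointwise and upper box dimensions equal to $1$. We deduce the
full theorem from one explicit perturbation of the rotation and Baire's
theorem. The proof has no inductive construction, and it needs no bounds on
higher derivatives of the conjugating maps.
\end{abstract}

\maketitle


\section{Introduction}

A basic question in the dimension theory of dynamical systems is whether an
invariant measure looks the same at all small scales \cite{P}. One compares
the mass of the open ball $B(x,r)$ with powers of $r$ by means of the
{\em lower and upper pointwise dimensions}
$$
 \underline{d}_\mu(x)=\liminf_{r\to0}\frac{\log\mu(B(x,r))}{\log r},
 \qquad
 \overline{d}_\mu(x)=\limsup_{r\to0}\frac{\log\mu(B(x,r))}{\log r}.
$$
Young \cite{Y} showed that when both equal the same constant almost
everywhere, this constant is also the Hausdorff and box dimension of $\mu$.
The two limits agree almost everywhere for hyperbolic measures of
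$C^{1+\alpha}$ diffeomorphisms, by a theorem of Barreira, Pesin, and
Schmeling \cite{BPS}. Without hyperbolicity they can differ. Examples were
found by Ledrappier and Misiurewicz \cite{LM} among interval maps, and by
Kalinin and Sadovskaya \cite{KS} among circle diffeomorphisms.

For a $C^\infty$ circle diffeomorphism, the rotation number restricts what
can happen. If it is rational, ergodic measures sit on periodic orbits and
all their dimensions are $0$. If it is Diophantine, the map is smoothly
conjugate to a rotation by the work of Herman and Yoccoz \cite{H,Yo1}, and
all dimensions are $1$. This leaves the following numbers.

\begin{definition}
An irrational $\tau$ is a {\em Liouville number} if there are integers
$p_k$ and $q_k\ge2$ with
\begin{equation}\label{liouville}
 |\tau-p_k/q_k|<q_k^{-k},\qquad k=1,2,\dots
\end{equation}
\end{definition}

Our purpose is to give a simple proof of the main result of \cite{S}.

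\begin{theorem}[Sadovskaya]\label{main}
For every Liouville number $\tau$ and every $\beta\in[0,1]$, some $C^\infty$
circle diffeomorphism $f$ has rotation number $\tau$ and a unique invariant
probability measure $\mu$ satisfying
\begin{enumerate}
\item $\underline{d}_\mu(x)=\beta$ and $\overline{d}_\mu(x)=1$ at
      $\mu$-almost every point $x$;
\item $\dim_H\mu=\ud_B\,\mu=\beta$ and $\od_B\,\mu=1$.
\end{enumerate}
\end{theorem}

The proof in \cite{S} follows the Anosov--Katok method \cite{AK} in the
quantitative form of \cite{FS,FSW}. It bounds the higher derivatives of the
conjugating maps, of their inverses, and of their compositions. It then
chooses parameters inductively, separately for $\beta=0$ and $\beta>0$, and
runs another induction over several ranges of scales to show that the limit
conjugacy is H\"older. Matsumoto later proved that $\dim_H\mu=0$ is generic
for each Liouville rotation number \cite{M1}, and that diffeomorphisms whose
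conjugacy has a prescribed H\"older exponent are dense \cite{M2}. His
proofs also rest on such derivative bounds and inductions.

We keep several ideas from earlier work. As in \cite{S}, we look for a
measure that has a $\beta$-H\"older distribution function, is concentrated
on few arcs at some scales, and is spread out at others. As in \cite{M1},
the conjugating maps are lifts of M\"obius transformations to finite covers
of the circle. The use of Baire's theorem in the closure of a set of
conjugates goes back to Fathi and Herman \cite{FH}. It is also known that
pointwise dimension typically fails to exist for a Baire generic measure,
see \cite{B}.

The simplification comes from two observations. First, a lifted M\"obius
map conjugates the rotations to the flow of a trigonometric vector field.
After rescaling, this field lies in one fixed two-parameter family, so
smooth dependence of solutions on parameters replaces all the derivative
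bounds. Second, the same map is close to the identity in the
$\beta$-H\"older norm, by interpolation between its displacement and its
slope. We can therefore apply Baire's theorem to pairs $(h,f)$, with the
H\"older norm on the conjugacy $h$ and the $C^\infty$ topology on $f$. The
lower bound $\beta$ for the dimensions holds on this whole space, so the
exact value $\beta$ is generic in it. Only a single perturbation of a
smooth pair has to be examined, and the case $\beta=0$ needs no separate
treatment.


\section{Preliminaries}

\subsection{Rotation number and the invariant measure}\label{rotation}
We work with lifts of maps of $S^1=\R/\Z$ to $\R$, and use the same letter
for a map and its lift. Put $R_t(x)=x+t$. The lifts of
orientation-preserving $C^\infty$ circle diffeomorphisms form the group
$$
 \cD=\{\,\Id+u:\ u\in C^\infty(S^1),\ \min u'>-1\,\}.
$$
We give it the $C^\infty$ topology. It is then identified with an open
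subset of a Fr\'echet space, so it admits a complete metric. For fixed
$h\in\cD$, the map $g\mapsto h^{-1}\circ g\circ h$ is continuous on $\cD$ by
the chain rule. The {\em rotation number} of $f\in\cD$ is
$\lim_{n\to\infty}(f^n(x)-x)/n$, taken modulo $1$.

A continuous non-decreasing function $h:\R\to\R$ with $h(x+1)=h(x)+1$
defines a non-atomic probability measure $\mu_h$ on $S^1$ by
$$
 \mu_h([x,y])=h(y)-h(x),\qquad x\le y<x+1 .
$$
Suppose that $f\in\cD$ satisfies
\begin{equation}\label{conj}
 h\circ f=h+\tau .
\end{equation}
Then $f$ preserves the measure of every arc, so $\mu_h$ is invariant. Since
$h\circ f^n=h+n\tau$ and $h-\Id$ is bounded, $f$ has rotation number $\tau$.
A circle homeomorphism with irrational rotation number has only one
invariant probability measure \cite[Theorem 11.2.9]{KH}, so for irrational
$\tau$ this measure is $\mu_h$.

\subsection{Hausdorff and box dimensions}
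For $Z\subset S^1$, let $\dim_HZ$ be its Hausdorff dimension, and let
$N(Z,r)$ be the smallest number of open arcs of length $r$ that cover $Z$.
The box dimensions $\ud_B\,Z$ and $\od_B\,Z$ are the lower and upper limits
of $\log N(Z,r)/\log(1/r)$ as $r\to0$. For a Borel probability measure $\mu$
one sets, with $Z$ ranging over Borel sets,
$$
 \dim_H\mu=\inf_{\mu(Z)=1}\dim_HZ,\qquad
 \ud_B\,\mu=\lim_{\e\to0}\ \inf_{\mu(Z)>1-\e}\ud_B\,Z,
$$
and $\od_B\,\mu$ is obtained from $\od_B\,Z$ in the same way.

We use the mass distribution principle in the following form \cite{Y,P}:
if a Borel probability measure $\nu$ has $\underline{d}_\nu\ge t$
$\nu$-almost everywhere, then $\dim_H\nu\ge t$. The next inequalities are
also standard, and we recall their proof for completeness.

\begin{lemma}\label{dimensions}
Let $\mu$ be any Borel probability measure on $S^1$. For $\mu$-almost
every $x$,
$$
 \underline{d}_\mu(x)\le\dim_H\mu\le\ud_B\,\mu
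 \qquad\text{and}\qquad
 \overline{d}_\mu(x)\le\od_B\,\mu\le1 .
$$
\end{lemma}

\begin{proof}
If the set $\{\underline{d}_\mu\ge t\}$ has positive measure, the normalized
restriction $\nu$ of $\mu$ to it has $\underline{d}_\nu\ge t$ there, and so
$\dim_H\mu\ge\dim_H\nu\ge t$. This gives the first inequality. The second
holds because $\dim_H\bigcup_jZ_j\le\sup_j\ud_B\,Z_j$ for countable unions,
and the last because $\od_B\,S^1=1$.

For the third, let $t>\od_B\,\mu$, and take a set $Z$ of measure as close to
$1$ as we wish with $\od_B\,Z<t$. An open arc of length $r$ containing $x$
lies in $B(x,r)$. Hence the points $x\in Z$ with $\mu(B(x,r))<r^t$ form a
set of measure at most $N(Z,r)\,r^t$. These bounds are summable over
$r=2^{-j}$, so the Borel--Cantelli lemma gives $\overline{d}_\mu\le t$
almost everywhere on $Z$.
\end{proof}


\section{Proofs}

Fix a Liouville number $\tau$ and integers $p_k,q_k$ as in
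\eqref{liouville}. Since $\tau$ is irrational, $q_k\to\infty$. When
$\beta=1$, the rotation $R_\tau$ with Lebesgue measure satisfies
Theorem~\ref{main}, so we fix $0\le\beta<1$. The continuous $1$-periodic
functions $u$ with finite norm
$$
 \|u\|_\beta=\sup_x|u(x)|+\sup_{x\ne y}\frac{|u(x)-u(y)|}{|x-y|^\beta}
$$
form a Banach space. For $\beta=0$ this norm is equivalent to the uniform
norm.

The following proposition provides the perturbation.

\begin{proposition}\label{perturbation}
Let $\beta<\gamma<1$, and let $E_k\subset S^1$ be the union of the $q_k$
arcs $B(j/q_k,\,q_k^{-1/\gamma})$, $\,0\le j<q_k$. There are $A_k\in\cD$ such
that, as $k\to\infty$,
\begin{enumerate}
\item $\mu_{A_k}(E_k)\to1$;
\item $\|A_k-\Id\|_\beta\to0$;
\item $A_k^{-1}\circ R_\tau\circ A_k\to R_\tau$ in the $C^\infty$ topology.
\end{enumerate}
\end{proposition}

\subsection{Proof of Proposition \ref{perturbation}}
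Since $\beta<\gamma$, we can fix $a>1/\gamma$ with $a\beta<1$. We omit the
index $k$, put $\lambda=q^{a-1}>1$, and define
$$
 A(x)=\int_0^x\frac{ds}{\lambda^{-1}\cos^2\pi qs+\lambda\sin^2\pi qs}\,.
$$
This is a $C^\infty$ function, $A'$ has period $1/q$, and $0<A'\le\lambda$.
Integration gives
\begin{equation}\label{arctan}
 A(x)=\frac1{\pi q}\arctan(\lambda\tan\pi qx)
 \qquad\text{for }|x|<\frac1{2q}.
\end{equation}
By continuity $A$ fixes $0$ and $\pm1/(2q)$. It follows that
$A(x+1/q)=A(x)+1/q$. Thus $A$ belongs to $\cD$, commutes with $R_{p/q}$, and
fixes all integer multiples of $1/(2q)$.

\medskip
(1) Let $\delta=q^{-1/\gamma}$. For large $k$ we have $\delta<1/(2q)$, so the
$q$ arcs of $E$ are disjoint. Each has measure $2A(\delta)$, and
\eqref{arctan} yields
$$
 \mu_A(E)=\frac2\pi\arctan(\lambda\tan\pi q\delta)
 \ \ge\ \frac2\pi\arctan\big(q^{\,a-1/\gamma}\big)\longrightarrow1 .
$$

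\medskip
(2) Let $u=A-\Id$. Then $|u'|\le\lambda$. Also $|u|\le1/(2q)$, because $A$ is
increasing and fixes the multiples of $1/(2q)$. Therefore
$$
 |u(x)-u(y)|\le\min\{q^{-1},\lambda|x-y|\}
 \le q^{-(1-\beta)}(\lambda|x-y|)^\beta=q^{\,a\beta-1}|x-y|^\beta ,
$$
and $\|u\|_\beta\le q^{-1}+q^{\,a\beta-1}\to0$.

\medskip
(3) Consider the equation
\begin{equation}\label{ode}
 \dot y=b\cos^2\pi y+c\sin^2\pi y
\end{equation}
with real parameters $b$ and $c$, and write its time-one map as
$y\mapsto y+\Phi(b,c,y)$. The function $\Phi$ does not involve $k$. It is
$C^\infty$ on $\R^3$, by smooth dependence of solutions on initial values
and parameters. It is $1$-periodic in $y$, and $\Phi(0,0,y)=0$. So by the
mean value theorem, for each $m\ge0$ there is a constant $C_m$ with
\begin{equation}\label{Phi}
 |\partial_y^m\Phi(b,c,y)|\le C_m(|b|+|c|)
 \qquad\text{for }|b|,|c|\le1\text{ and all }y.
\end{equation}

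Put $\e=\tau-p/q$. The curve $y(t)=qA^{-1}(A(x)+t\e)$ starts at $qx$ and
satisfies $\dot y=q\e/A'(y/q)$. This is \eqref{ode} with $b=q\e/\lambda$ and
$c=q\e\lambda$. Since $A$ commutes with $R_{p/q}$, we get
$$
 A^{-1}(A(x)+\tau)=\frac pq+\frac{y(1)}q
 =x+\frac pq+\frac1q\,\Phi(b,c,qx).
$$
By \eqref{liouville}, $|b|\le|c|\le q^{\,a-k}$. Hence for $k\ge a$ the $m$-th
derivative of the last term with respect to $x$ is bounded by
$2C_m\,q^{\,m-1+a-k}$, according to \eqref{Phi}. For each fixed $m\ge0$ this
tends to $0$ as $k\to\infty$. As $p/q\to\tau$, statement (3) follows.
\qed

\subsection{Proof of Theorem \ref{main}}
Let $\cH$ be the set of maps $\Id+u$, where $u$ is continuous and
$1$-periodic and $\|u\|_\beta<\infty$. It is complete for the distance
$\|h_1-h_2\|_\beta$. Let $X$ be the closure in $\cH\times\cD$ of
$$
 X_0=\{\,(h,\ h^{-1}\circ R_\tau\circ h):\ h\in\cD\,\}.
$$
Then $X$ is non-empty and admits a complete metric. For every $(h,f)\in X$
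the function $h$ is non-decreasing and \eqref{conj} holds, since both
properties pass to uniform limits. By Section~\ref{rotation}, $f$ is a
$C^\infty$ diffeomorphism with rotation number $\tau$, and $\mu_h$ is its
unique invariant probability measure.

For $n\ge2$, let $U_n$ be the set of $(h,f)\in X$ for which there is
$r\in(0,1/n)$ with
\begin{equation}\label{U}
 \sup_x\,\mu_h(B(x,r))<r^{\,1-1/n}.
\end{equation}
Let $V_n$ be the set of $(h,f)\in X$ for which there are $r\in(0,1/n)$ and a
finite union of arcs $F$ with
\begin{equation}\label{V}
 N(F,r)\le r^{-\beta-1/n}\qquad\text{and}\qquad\mu_h(F)>1-2^{-n}.
\end{equation}

\begin{lemma}\label{dense}
The sets $U_n$ and $V_n$ are open and dense in $X$.
\end{lemma}

\begin{proof}
For any arc $I$ we have $|\mu_{h_1}(I)-\mu_{h_2}(I)|\le2\sup|h_1-h_2|$. So
\eqref{U} and \eqref{V} persist, with the same $r$ and $F$, under small
changes of $h$. Thus both sets are open.

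It remains to approximate an arbitrary $(h,f)\in X_0$. Let $L\ge1$ be a
Lipschitz constant for both $h$ and $h^{-1}$. Since
$\mu_h(B(x,r))\le2Lr$, inequality \eqref{U} holds for small $r$, and the
pair $(h,f)$ itself lies in $U_n$.

For $V_n$, apply Proposition~\ref{perturbation} with
$\beta<\gamma<\min\{1,\beta+1/n\}$, and set
$$
 h_k=A_k\circ h,\qquad
 f_k=h^{-1}\circ(A_k^{-1}\circ R_\tau\circ A_k)\circ h .
$$
Then $(h_k,f_k)\in X_0$. Part (3) of the proposition gives $f_k\to f$, and
part (2) gives
$$
 \|h_k-h\|_\beta=\|(A_k-\Id)\circ h\|_\beta\le L\,\|A_k-\Id\|_\beta\to0 .
$$
The set $F=h^{-1}(E_k)$ is a union of $q_k$ open arcs of length at most
$r=2Lq_k^{-1/\gamma}$. Here $r\to0$ as $k\to\infty$, so for large $k$
$$
 N(F,r)\le q_k=(2L/r)^\gamma\le r^{-\beta-1/n}.
$$
Finally, $\mu_{h_k}(F)=\mu_{A_k}(E_k)\to1$ by part (1). Hence
$(h_k,f_k)\in V_n$ for all large $k$.
\end{proof}

By Baire's theorem, some pair $(h,f)$ lies in all the sets $U_n$ and $V_n$.
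Let $\mu=\mu_h$. Since $h\in\cH$, there is a constant $C$ with
$\mu(B(x,r))\le Cr^\beta$ for all $x$ and $r<1/2$, and so
$\underline{d}_\mu\ge\beta$ everywhere. Inequalities \eqref{U} show that
$\overline{d}_\mu\ge1$ everywhere.

Next, take $r_n$ and $F_n$ as in \eqref{V}, and let
$Z_m=\bigcap_{n\ge m}F_n$. Then $\mu(Z_m)\ge1-2^{1-m}$, and
$N(Z_m,r_n)\le r_n^{-\beta-1/n}$ for all $n\ge m$. Thus $\ud_B\,Z_m\le\beta$
for every $m\ge2$, and therefore $\ud_B\,\mu\le\beta$.

Together with Lemma~\ref{dimensions}, these three bounds give
$$
 \beta\le\underline{d}_\mu(x)\le\dim_H\mu\le\ud_B\,\mu\le\beta
 \qquad\text{and}\qquad
 1\le\overline{d}_\mu(x)\le\od_B\,\mu\le1
$$
for $\mu$-almost every $x$. So equality holds throughout, which proves both
statements of the theorem.
\qed


\end{document}
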